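\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pma}{pm}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Cycles and fixed points in random cycle factors of regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a uniformly random cycle factor of any $d$-regular digraph on $n$ vertices has, in expectation, at most $(1+o(1))(n\log d)/d$ cycles and $O(n/d)$ fixed points. This proves a conjecture and answers a question of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser. The first bound is asymptotically best possible, and the second is best possible up to the constant factor.
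\end{abstract}
\maketitle

\section{Introduction}

A random permutation of $n$ points has on average one fixed point and about $\log n$ cycles. Suppose now that we only allow those permutations which send each vertex of a given digraph to one of its outneighbours. These are the \emph{cycle factors} of the digraph. Our digraphs may have loops and cycles of length two, but no parallel edges. A digraph is \emph{$d$-regular} if all its in- and outdegrees equal $d$.

By the van der Waerden inequality for permanents, proved by Egorychev~\cite{Ego} and Falikman~\cite{Fal}, a $d$-regular digraph on $n$ vertices has at least $(d/e)^n$ cycle factors. So to find one with few cycles, it suffices to show that those with many cycles are less numerous than this. Building on work of Frieze and Krivelevich~\cite{FK}, Knox, K\"uhn and Osthus~\cite{KKO} used this idea to find $2$-factors with $O(n/\log n)$ cycles in regular subgraphs of sparse random graphs. This was the key to their approximate Hamilton decomposition of $G_{n,p}$. Their count of the unwanted factors is a first moment calculation, and so it needs a random host graph.

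For arbitrary $d$-regular graphs, Vishnoi~\cite{Vis} showed that a typical cycle factor has $O(n/\sqrt{\log d})$ cycles. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG} then found the correct order of magnitude. They proved that in every $d$-regular digraph the expected number of cycles is at most $4n(\log d+1)/d$. A disjoint union of complete digraphs of order $d$, with a loop at each vertex, gives $(n/d)\sum_{i\le d}1/i$ cycles. They originally conjectured that this example is extremal, which was disproved by Gajjala~\cite{Gaj}. The September 2026 version of~\cite{CDG} ends with the following conjecture and problem.

\begin{conj}[Christoph et al.~\cite{CDG}]\label{conj}
As $d\to\infty$, a uniformly random cycle factor of a $d$-regular digraph on $n$ vertices has at most $(1+o(1))(n\log d)/d$ cycles in expectation.
\end{conj}

\begin{problem}[Christoph et al.~\cite{CDG}]\label{prob}
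Does a uniformly random cycle factor of a $d$-regular digraph on $n$ vertices have $O(n/d)$ fixed points in expectation?
\end{problem}

In this paper we settle both. Neither result requires any relation between $n$ and $d$, or any expansion property.

\begin{thm}\label{cycles}
There is a constant $C$ such that for every $d\ge2$ and every $d$-regular digraph on $n$ vertices, the expected number of cycles in a uniformly random cycle factor is at most
$$\frac nd\left(\log d+C(\log d)^{2/3}\right).$$
\end{thm}

\begin{thm}\label{fixed}
There is a constant $C$ such that the following holds. Let $\sigma$ be a uniformly random cycle factor of a $d$-regular digraph on $n$ vertices, and let $F$ be any set of edges. Then
$$\E\, 2^{|\sigma\cap F|}\le e^{C(n+|F|)/d}.$$
In particular, the expected number of fixed points of $\sigma$ is $O(n/d)$.
\end{thm}

The last statement follows from Jensen's inequality, with $F$ the set of loops. The above union of complete digraphs shows that the leading term in Theorem~\ref{cycles} and the order $n/d$ in Theorem~\ref{fixed} cannot be improved. One cannot prove Theorem~\ref{fixed} by treating the edges of $F$ one at a time. Indeed, as observed in~\cite{CDG}, a construction of Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{ACFK} yields regular digraphs in which some edge lies in almost every cycle factor. Granet and Joos~\cite{GJ} showed that this does not happen in dense robust expanders.

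The main obstacle is that the van der Waerden bound and the upper bound of Br\'egman~\cite{Bre} differ by a factor $d^{\Theta(n/d)}$. This gap is what produces the constant $4$ in~\cite{CDG}, and it is too large for Problem~\ref{prob}. As in~\cite{KKO}, we use the van der Waerden bound, but we add a lower bound which adapts to the graph and loses only a factor $e^{O(n/d)}$. Write $\pma(G)$ for the number of perfect matchings of $G$.

\begin{thm}\label{count}
There is a constant $C$ such that the following holds. Let $G$ be a $d$-regular bipartite graph with vertex classes of size $n$, let $F\subseteq E(G)$ and let $0\le\eps\le d^{-1/2}$. Then
$$\sum_{M}2^{|M\cap F|}(d\eps^2)^{n-|M|}\le \pma(G)\exp\left(2\eps n+\frac{C(n+|F|)}{d}\right),$$
where the sum is over all matchings $M$ of $G$.
\end{thm}

\section{Notation and organization of the paper}

Given a $d$-regular digraph, let $G$ be the bipartite graph whose classes are two copies of its vertex set, with $u$ in the first class joined to $v$ in the second whenever $uv$ is a directed edge. We call the vertices of the first class \emph{rows} and those of the second \emph{columns}. Cycle factors of the digraph are the same as perfect matchings of $G$. So Theorem~\ref{fixed} is the case $\eps=0$ of Theorem~\ref{count} (with $0^0=1$). A \emph{hole} of a matching $M$ is a vertex which it does not cover, and $G-M$ is the subgraph induced by the holes.

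The proofs are arranged as follows. In Section~3 we collect some properties of random weighted matchings. If each vertex is a hole with probability $\eps\gg1/d$, then the correlation between the two ends of an edge is $O(1/(\eps d))$. This alone is too weak, as it has to be summed over the $n$ edges of a matching. The main new ingredient is Lemma~\ref{variance}, which shows that these correlations are almost constant at a typical row. In Section~4 we deduce Theorem~\ref{count} from this lemma, and in Section~5 we prove the lemma. Finally, in Section~6 we reveal a random cycle factor in a random order, as in Radhakrishnan's proof~\cite{Rad} of Br\'egman's theorem and in~\cite{CDG}. Theorem~\ref{count} shows that a random matching with holes predicts the next edge very accurately, and this gives Theorem~\ref{cycles}.

All logarithms are natural and all implied constants are absolute. We write $H(\nu)$ for the entropy of a distribution $\nu$ on a finite set, and $D(\nu\|\mu)$ for relative entropy. We will use the Gibbs variational principle
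\begin{equation}\label{gibbs}
\E_\nu f-\log\E_\mu e^f\le D(\nu\|\mu),
\end{equation}
in which equality holds if and only if $\nu$ is proportional to $\mu e^f$. For $a\ge0$ and $b>0$ let $\psi(a,b)=a\log(a/b)-a+b\ge0$. Minimizing over $a$ shows that for all $\lambda>0$,
\begin{equation}\label{young}
\lambda a\le\psi(a,b)+(e^\lambda-1)b.
\end{equation}
Also $1+y+y^2/3\le e^y\le1+y+y^2$ for $|y|\le1$. So if a random variable $L$ takes its values in an interval of length $1$, then
\begin{equation}\label{jensen}
\tfrac14\Var L\le\log\E e^L-\E L\le\Var L.
\end{equation}

\section{Matchings in weighted bipartite graphs}

A \emph{weighted graph} $\Gamma$ is a bipartite graph with a weight $w_{uv}>0$ on each edge and an \emph{activity} $z_a>0$ on each vertex. We put $w_{ab}=0$ for non-edges. The weight of a matching is the product of the weights of its edges and the activities of its holes. Let $Z(\Gamma)$ be the total weight of all matchings, and let $\mu_\Gamma$ be the distribution which picks a matching with probability proportional to its weight. For a vertex $a$, a row $u$ and a column $v$, define
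$$x_a=x_a(\Gamma)=\frac{Z(\Gamma-a)}{Z(\Gamma)}\quad\text{and}\quad s_{uv}=\log\frac{Z(\Gamma)Z(\Gamma-u-v)}{Z(\Gamma-u)Z(\Gamma-v)}.$$
Under $\mu_\Gamma$, the probability $q_a$ that $a$ is a hole and the probability $p_{uv}$ that the edge $uv$ is used are
\begin{equation}\label{marg}
q_a=z_ax_a\quad\text{and}\quad p_{uv}=w_{uv}\,x_u(\Gamma-v)\,x_v=w_{uv}x_ux_ve^{s_{uv}}.
\end{equation}

We will both delete and duplicate vertices. If $\Gamma'$ arises from $\Gamma$ in this way and $t$ is a vertex of $\Gamma$, then $\Gamma'+t$ is obtained by adding a new copy of $t$ to $\Gamma'$. The copy has the same activity as $t$, and the same weights towards the vertices present in $\Gamma'$. Distinguishing cases according to the partner of the new vertex gives
\begin{equation}\label{rec}
Y_t(\Gamma'):=\frac{Z(\Gamma'+t)}{Z(\Gamma')}=z_t+\sum_b w_{tb}\,x_b(\Gamma').
\end{equation}
Note that $1/x_t(\Gamma)=Y_t(\Gamma-t)$. The following facts go back to Heilmann and Lieb~\cite{HL}. We include the short proofs.

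\begin{lemma}\label{basic}
Let $\Gamma$ be a weighted graph and let $b$ be a vertex.
\begin{itemize}
\item[{\rm (i)}] For $a\ne b$ we have $x_a(\Gamma-b)\le x_a(\Gamma)$ if $a$ and $b$ lie in the same class, and $x_a(\Gamma-b)\ge x_a(\Gamma)$ otherwise. In particular, $s_{uv}\ge0$.
\item[{\rm (ii)}] $\sum_a|q_a(\Gamma)-q_a(\Gamma-b)|=1$, where $q_b(\Gamma-b):=0$.
\item[{\rm (iii)}] $\log Z(\Gamma)$ is a concave function of the activities in either one of the two classes.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{rec}),
$$\frac1{x_a(\Gamma)}-\frac1{x_a(\Gamma-b)}=w_{ab}x_b(\Gamma-a)+\sum_{c\ne b}w_{ac}\big(x_c(\Gamma-a)-x_c(\Gamma-a-b)\big).$$
By induction on the number of vertices, all terms on the right are at most $0$ in the first case and at least $0$ in the second.

(ii) Suppose that $b$ is a column. By (i), deleting $b$ increases $q_a$ for every row $a$ and decreases it for every column $a$. So the sum is the increase in the expected difference between the numbers of row holes and column holes. This difference always equals the number of rows minus the number of columns, and so it increases by $1$.

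(iii) Suppose first that the activities are complex numbers with positive real parts. Then (\ref{rec}) and induction show that $Z(\Gamma)\neq0$ and that each $x_a$ has positive real part.

Now return to positive activities, and replace each column activity $z_v$ by $z_v+yc_v$, where the $c_v$ are real. If $y$ is not real, then there is a complex number $\zeta$ with $\operatorname{Re}\zeta>0$ and $\operatorname{Re}(\zeta y)=0$. Multiply the column activities by $\zeta$ and the row activities by $\zeta^{-1}$. This multiplies $Z$ by a power of $\zeta$ and makes all real parts positive. So as a polynomial in $y$, $Z$ has only real zeros. Hence the second derivative of $\log Z$ at $y=0$ is at most $0$. The argument for rows is the same.
\end{proof}

We can rewrite (\ref{rec}) as $Y_t=z_t+\sum_b(w_{tb}/z_b)q_b$. So Lemma~\ref{basic}(ii) has the following consequence.

\begin{cor}\label{lip}
Suppose that $w_{tb}\le\delta z_b$ for all $b$. Then adding a vertex to $\Gamma'$, or deleting one, changes $Y_t(\Gamma')$ by at most $\delta$.
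\end{cor}

The next lemma is a relative of Alexandrov's inequality for permanents, on which Egorychev's proof~\cite{Ego} is based. For rows $t$ and $u$, let
$$k_{\Gamma'}(t,u)=\log\frac{Z(\Gamma'+t)Z(\Gamma'+u)}{Z(\Gamma')Z(\Gamma'+t+u)}=\log Y_t(\Gamma')-\log Y_t(\Gamma'+u).$$

\begin{lemma}\label{kernel}
The matrix $(k_{\Gamma'}(t,u))_{t,u}$ is positive semidefinite.
\end{lemma}

\begin{proof}
View $Z=Z(\Gamma')$ as a polynomial in the column activities, and let $\partial_t=\sum_vw_{tv}\,\partial/\partial z_v$. Then $Z(\Gamma'+t)=(z_t+\partial_t)Z$ and $Z(\Gamma'+t+u)=(z_t+\partial_t)(z_u+\partial_u)Z$. Therefore
$$e^{-k_{\Gamma'}(t,u)}=1-m(t,u),\quad\text{where}\quad m(t,u)=-\frac{\partial_t\partial_u\log Z}{Y_t(\Gamma')Y_u(\Gamma')}.$$
The matrix $m$ is positive semidefinite by Lemma~\ref{basic}(iii). Its diagonal entries are less than $1$, so $|m(t,u)|<1$ for all $t,u$. Thus $k_{\Gamma'}(t,u)=\sum_{j\ge1}m(t,u)^j/j$, and the result follows from the Schur product theorem.
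\end{proof}

We will also need to prescribe the edge probabilities. Given a bipartite graph $G$, let $\mathcal P$ be the set of all $p\in\mathbb R^{E(G)}$ such that $p_e>0$ for every edge $e$ and $q_a:=1-\sum_{e\ni a}p_e>0$ for every vertex $a$.

\begin{lemma}\label{prescribe}
For each $p\in\mathcal P$ there is a weighted graph $\Gamma(p)$ on $G$ which has edge probabilities $p$ and satisfies $x_a=1$ for all $a$. Every weighted graph on $G$ with edge probabilities $p$ gives the same distribution on matchings. The entropy $\mathcal H(p)$ of this distribution is a smooth function of $p$, and
$$\frac{\partial\mathcal H}{\partial p_{uv}}=s_{uv}+\log\frac{q_uq_v}{p_{uv}},$$
where $s_{uv}$ is evaluated in $\Gamma(p)$.
\end{lemma}

\begin{proof}
As $G$ is bipartite, $\mathcal P$ is the interior of the convex hull of its matchings. We use a standard fact about exponential families (see~\cite[Chapter~3]{WJ}). For each $p$ in this interior there is a unique $\beta\in\mathbb R^{E(G)}$ such that the distribution proportional to $\exp(\sum_{e\in M}\beta_e)$ has edge probabilities $p$, and its entropy is smooth in $p$ with gradient $-\beta$.

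For a weighted graph we have $\beta_{uv}=\log(w_{uv}/z_uz_v)$, so (\ref{marg}) gives the formula for the derivative. Finally, multiplying $z_a$ and all weights at $a$ by $x_a$ preserves the distribution and replaces $x_a$ by $1$. It does not affect $x_b$ for $b\ne a$.
\end{proof}

\section{Counting almost perfect matchings}

For a row $t$ of a weighted graph $\Gamma$, define a random variable $S_t$ as follows. Pick a matching according to $\mu_\Gamma$. Let $S_t=s_{tv}$ if $t$ is matched to $v$, and let $S_t=0$ if $t$ is a hole. Our key lemma bounds the variances of these variables.

\begin{lemma}\label{variance}
Let $\Gamma$ be a weighted graph with $n$ rows in which $x_a=1$ for every vertex $a$. Suppose that $w_{uv}\le\min\{\omega,z_v/100\}$ for every row $u$ and every column $v$. Then $\sum_t\Var S_t\le8\omega n$.
\end{lemma}

We postpone its proof to Section~5 and first derive Theorem~\ref{count}. For the rest of this section, $G$ is a $d$-regular bipartite graph with classes of size $n$. We begin with a lower bound on $\pma(G)$. The idea of obtaining such bounds by integrating the inequality $s_{uv}\ge0$ appears in the work of Csikv\'ari~\cite{Csi}; see also Lelarge~\cite{Lel}.

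\begin{lemma}\label{lower}
For $0<\eps<1$, let $h(\eps)$ be the value of $\mathcal H$ at the vector all of whose entries are $(1-\eps)/d$. Then
$$h(\eps)+\eps n\log d+2\eps n\log\eps\le\log\pma(G)+2\eps n.$$
\end{lemma}

\begin{proof}
At this vector we have $q_a=\eps$ for all $a$. So by Lemmas~\ref{prescribe} and~\ref{basic}(i),
$$h'(\eps)=-\frac1d\sum_{e}\Big(s_e+\log\frac{d\eps^2}{1-\eps}\Big)\le-n\log d-2n\log\eps.$$
As $\eps\to0$, the probability that the random matching is perfect tends to $1$. Hence $\limsup_{\eps\to0}h(\eps)\le\log\pma(G)$. Integrating gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Give the edges of $F$ weight $w_e=2/d$ and the other edges weight $w_e=1/d$. Let $Z_\eps$ be the total weight of all matchings when every activity is $\eps$. The sum in the theorem equals $d^nZ_\eps$. Since $Z_\eps\le3^n$ and $\pma(G)\ge1$, we may assume that $d\ge10^{10}$. Since $Z_\eps$ is increasing in $\eps$, we may also assume that $\eps\ge10^5/d$.

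Some edge probabilities in this weighted graph might be much larger than $1/d$. We avoid this by raising the activities of those vertices which are holes too often. Let
$$g(q)=\eps\log\eps+\int_\eps^q\log\frac{\eps+y}2\,dy.$$
Then $g$ is convex on $[0,1]$, and $q\log\eps$ is its tangent at $q=\eps$. For a distribution $\nu$ on matchings with edge probabilities $p$ and hole probabilities $q$, let
$$\Phi(\nu)=H(\nu)+\sum_ep_e\log w_e+\sum_ag(q_a).$$
Fix a distribution $\nu$ which maximizes $\Phi$, and let $p$ and $q$ refer to this $\nu$ from now on. Since $g(y)\ge y\log\eps$ for all $y$, the equality case of (\ref{gibbs}) gives $\Phi(\nu)\ge\log Z_\eps$.

Put $z_a=(\eps+q_a)/2$. The tangent to $g$ at $q_a$ has slope $\log z_a$ and lies below $g$. So $\nu$ is still a maximizer if for each $a$ we replace $g$ by this tangent. By (\ref{gibbs}) this means that $\nu=\mu_\Gamma$, where $\Gamma$ has weights $w$ and activities $z$.

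Now $\eps/2\le z_a\le1$ and $x_a=q_a/z_a\le2$. Corollary~\ref{lip} applies with $\delta=4/(\eps d)\le1/4$. So for every edge $ab$ we have $1/x_a(\Gamma-b)\ge1/x_a-1/4\ge1/4$. Substituting this into (\ref{rec}) gives $1/x_b\le1+d\cdot(2/d)\cdot4=9$ for every vertex $b$. Together with (\ref{marg}) and $s_e\ge0$, these bounds show that
\begin{equation}\label{bounds}
\frac1{81d}\le p_e\le\frac{16}d\quad\text{and}\quad q_a\ge\frac\eps{18}.
\end{equation}

We now move along the segment joining the vector in Lemma~\ref{lower} to $p$. Let $\dot p_e=p_e-(1-\eps)/d$ and $\dot q_a=q_a-\eps$, so that $\sum_{e\ni a}\dot p_e=-\dot q_a$. For $0\le\alpha\le1$ let $p^\alpha_e=(1-\eps)/d+\alpha\dot p_e$ and $q_a^\alpha=\eps+\alpha\dot q_a$. Define
$$\phi(\alpha)=\mathcal H(p^\alpha)-\log d\sum_ep_e^\alpha+\sum_ag(q_a^\alpha).$$
By (\ref{bounds}) and Lemma~\ref{lower},
$$\log Z_\eps\le\Phi(\nu)\le\phi(1)+\frac{16|F|}d\quad\text{and}\quad\phi(0)\le\log\frac{\pma(G)}{d^n}+2\eps n.$$
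So it suffices to show that $\phi(1)-\phi(0)=O(n/d)$.

Write $s^\alpha_e$ for the value of $s_e$ in $\Gamma(p^\alpha)$. By Lemma~\ref{prescribe},
\begin{equation}\label{deriv}
\phi'(\alpha)=\sum_e\dot p_es_e^\alpha-\log(1-\eps)\sum_e\dot p_e-\sum_e\dot p_e\log\frac{p_e^\alpha}{p_e^0}-\sum_a\dot q_a\log\frac{2q_a^\alpha}{\eps+q_a^\alpha}.
\end{equation}
We estimate these terms by means of
$$\chi=\sum_e\frac{\dot p_e^2}{p_e}+\sum_a\frac{\dot q_a^2}{q_a}.$$
All summands in the last two sums of (\ref{deriv}) are non-negative. We have $|\log(y/y')|\ge|y-y'|/\max\{y,y'\}$, and (\ref{bounds}) gives $p^\alpha_e\le100p_e$ and $q_a^\alpha\le100q_a$ for all $\alpha\in[0,1]$. So these two sums add up to at least $\alpha\chi/200$. By the Cauchy--Schwarz inequality, the second term is at most
$$2\eps\Big|\sum_{\text{rows }u}\dot q_u\Big|\le2\eps\sqrt{n\chi}\le2\sqrt{n\chi/d}.$$

For the first term, note that $\Gamma(p^\alpha)$ has activities $q_a^\alpha\ge\eps/18$ and weights $p_e^\alpha e^{-s_e^\alpha}\le16/d$. Since $\eps d\ge10^5$, Lemma~\ref{variance} applies to it with $\omega=16/d$. For each row $u$ we have
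\begin{align*}
\sum_v\dot p_{uv}s^\alpha_{uv}&=\sum_v\dot p_{uv}(s_{uv}^\alpha-\E S_u)+\dot q_u(0-\E S_u)\\
&\le(\Var S_u)^{1/2}\Big(\sum_v\frac{\dot p_{uv}^2}{p_{uv}^\alpha}+\frac{\dot q_u^2}{q_u^\alpha}\Big)^{1/2}.
\end{align*}
Sum this over $u$, using $p^\alpha\ge\alpha p$, $q^\alpha\ge\alpha q$ and the Cauchy--Schwarz inequality. It follows that the first term of (\ref{deriv}) is at most $\sqrt{128n\chi/(\alpha d)}$. Integrating over $\alpha$, we obtain
$$\phi(1)-\phi(0)\le26\sqrt{\frac{n\chi}d}-\frac\chi{400}\le100\cdot26^2\cdot\frac nd,$$
as required.
\end{proof}

\section{The variance of the edge correlations}

It remains to prove Lemma~\ref{variance}. We will duplicate a row $t$ and see how this changes the distribution of the partner of a column $v$. The new row takes only a small amount of probability away from the other partners. Using Lemma~\ref{kernel}, we show that on average the original row $t$ loses no more than its share. On the other hand, the total loss at $t$ bounds the variance of $S_t$.

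\begin{proof}[Proof of Lemma~\ref{variance}]
Let $\delta=1/100$, and let $U$ be the set of rows. We have $z_a=q_a\le1$ for every vertex $a$, and $Y_t(\Gamma-t)=1$ for every $t\in U$. So by Corollary~\ref{lip},
\begin{equation}\label{near}
|Y_t(\Gamma')-1|\le5\delta
\end{equation}
whenever $\Gamma'$ is obtained from $\Gamma-t$ by at most five additions or deletions of vertices.

Add to $\Gamma$ an isolated row $o$ of activity $1$. This changes none of the quantities above. Fix a column $v$, and define a distribution $\pi$ on $U\cup\{o\}$ by $\pi(u)=p_{uv}$ for $u\in U$ and $\pi(o)=q_v$. For $t,u\in U\cup\{o\}$, let
$$\ell_v(t,u)=\log Y_t(\Gamma-u-v)-\log Y_t(\Gamma).$$
Note that $\ell_v(o,u)=0$. We claim that
\begin{equation}\label{claim}
\sum_{t\in U}p_{tv}\,\ell_v(t,t)\ge-2\omega\sum_{t\in U}p_{tv}.
\end{equation}

To prove this, first let $t\in U$ and consider the distribution $\mu_{\Gamma+t}$. For $u\in U$,
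$$\pi(u)e^{\ell_v(t,u)}=\frac{w_{uv}Z(\Gamma+t-u-v)}{Z(\Gamma+t)}$$
is the probability that $v$ is matched to $u$. Similarly, $\pi(o)e^{\ell_v(t,o)}$ is the probability that $v$ is a hole. The only other possibility is that $v$ is matched to the new copy of $t$, which has probability $w_{tv}x_v/Y_t(\Gamma)$. Since $x_v=1$ and $w_{tv}\le\min\{\omega,\delta\}$, it follows from (\ref{near}) that
\begin{equation}\label{mass}
\log\sum_u\pi(u)e^{\ell_v(t,u)}=\log\Big(1-\frac{w_{tv}}{Y_t(\Gamma)}\Big)\ge-2\omega.
\end{equation}

Next let $u,u'\in U\cup\{o\}$ be distinct. Put $\Gamma'=\Gamma-v-u-u'$ and $k=k_{\Gamma'}$. For all $t\in U\cup\{o\}$ we have
\begin{equation}\label{diff}
\ell_v(t,u)-\ell_v(t,u')=\log Y_t(\Gamma'+u')-\log Y_t(\Gamma'+u)=k(t,u)-k(t,u').
\end{equation}
Define
$$R(u,u')=\ell_v(u,u)-\ell_v(u,u')+\ell_v(u',u')-\ell_v(u',u).$$
Applying (\ref{diff}) with $t=u$ and with $t=u'$ gives $R(u,u')=k(u,u)-2k(u,u')+k(u',u')$. This is non-negative by Lemma~\ref{kernel}. Also, for $t\in U$, Corollary~\ref{lip} and (\ref{near}) give
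$$k(t,t)=\log\frac{Y_t(\Gamma')}{Y_t(\Gamma'+t)}\le\frac{\delta}{1-5\delta}\le2\delta.$$
So (\ref{diff}) and the Cauchy--Schwarz inequality for $k$ imply that
$$\big(\ell_v(t,u)-\ell_v(t,u')\big)^2\le2\delta R(u,u').$$

Put $R(u,u)=0$ and $R=\sum_{u,u'}\pi(u)\pi(u')R(u,u')\ge0$. The last inequality shows that the variance of $\ell_v(t,\cdot)$ under $\pi$ is at most $\delta R$. By (\ref{near}), the values of $\ell_v(t,\cdot)$ lie in an interval of length $1$. Hence (\ref{jensen}) and (\ref{mass}) give
$$\sum_u\pi(u)\ell_v(t,u)\ge-2\omega-\delta R\qquad\text{for all }t\in U.$$
On the other hand, the definition of $R$ gives
$$\sum_{t\in U}p_{tv}\,\ell_v(t,t)=\frac R2+\sum_{t\in U}p_{tv}\sum_u\pi(u)\ell_v(t,u).$$
The right-hand side is at least $(1/2-\delta)R-2\omega\sum_tp_{tv}$, which proves (\ref{claim}).

We now sum (\ref{claim}) over all columns $v$ and regroup the terms by rows. Fix $t\in U$. As $x_t=1$, we have $\log Y_t(\Gamma-t-v)=-s_{tv}$. In particular $0\le S_t\le1$. Moreover, by (\ref{marg}) and (\ref{rec}),
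$$Y_t(\Gamma)=z_t+\sum_vw_{tv}=q_t+\sum_vp_{tv}e^{-s_{tv}}=\E e^{-S_t}\le1.$$
Therefore
\begin{align*}
\sum_vp_{tv}\,\ell_v(t,t)&=-\E S_t-(1-q_t)\log\E e^{-S_t}\\
&\le-\E S_t-\log\E e^{-S_t}\stackrel{(\ref{jensen})}{\le}-\tfrac14\Var S_t.
\end{align*}
Since $\sum_{t,v}p_{tv}\le n$, we conclude that $\frac14\sum_t\Var S_t\le2\omega n$.
\end{proof}

\section{Revealing a random cycle factor}

We now turn to Theorem~\ref{cycles}. There are never more than $n$ cycles, so we may assume that $d$ is large. Let
$$K=\exp\big((\log d)^{1/3}\big),\qquad\eps=K/d\qquad\text{and}\qquad\gamma=K^{-1/5}.$$

Let $\sigma$ be a uniformly random perfect matching of $G$, and give its edges independent uniform labels in $[0,1]$. Let $M_\theta$ be the set of edges of $\sigma$ whose label exceeds $\theta$. So $M_\theta$ grows from $\emptyset$ to $\sigma$ as $\theta$ decreases from $1$ to $0$. For a matching $M$ write $N=n-|M|$. If $M=M_\theta$ then $\E N=\theta n$.

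Given that $M_\theta=M$, the rest of $\sigma$ is a uniformly random perfect matching of $G-M$, and its labels are independent and uniform in $[0,\theta]$. So the process is a Markov chain which adds an edge $e$ of $G-M$ at rate
$$\rho_e=\frac{\pma(G-M-e)}{\theta\,\pma(G-M)}.$$
(Here $G-M-e$ is obtained by deleting both ends of $e$ as well.) The rates at each row of $G-M$ sum to $1/\theta$. For any function $f(\theta,M)$ which is smooth in $\theta$, we have
\begin{equation}\label{forward}
-\frac d{d\theta}\E f(\theta,M_\theta)=\E\Big[\sum_e\rho_e\big(f(\theta,M_\theta+e)-f(\theta,M_\theta)\big)-\frac{\partial f}{\partial\theta}(\theta,M_\theta)\Big],
\end{equation}
where terms with $\rho_e=0$ are omitted. Below, all rates are evaluated at $M=M_\theta$, and all sums over $e$ run over edges of $G-M_\theta$.

We compare $\rho$ with two other sets of rates. The first is the one implicit in~\cite{CDG}. Let $D_u$ be the degree of a row $u$ in $G-M$, and let $\bar\rho_{uv}=1/(\theta D_u)$. Given $\sigma$ and given that $u$ is a hole of $M_\theta$, we have
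\begin{equation}\label{bin}
D_u-1\sim\operatorname{Bin}(d-1,\theta).
\end{equation}

The second is defined for $\eps\le\theta\le1$. Let $\Gamma_\theta(M)$ be the graph $G-M$ with all weights equal to $(\theta-\eps)/d$ and all activities equal to $\eps$. Write $Z_\theta(M)=Z(\Gamma_\theta(M))$, so that $Z_\eps(M)=\eps^{2N}$. Put
$$r_e=\frac{Z_\theta(M+e)}{d\,Z_\theta(M)}.$$
These are the rates which arise from revealing a random matching with holes. (Revealing part of a random set and lowering the weights of the rest is a standard device in the study of mixing times, see e.g.~\cite{CE}.) Call a vertex $a$ of $G-M$ \emph{heavy} if $x_a(\Gamma_\theta(M))>(1+\gamma)/\theta$.

The next lemma says that $r$ approximates $\rho$ much better than $\bar\rho$ is guaranteed to, and that heavy vertices are rare.

\begin{lemma}\label{compare}
The following properties hold.
\begin{itemize}
\item[{\rm (i)}] $\displaystyle\int_0^1\E\sum_e\psi(\rho_e,\bar\rho_e)\,d\theta\le\frac{2n\log d}d$.
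\item[{\rm (ii)}] $\displaystyle\int_0^\eps\E\sum_e\psi(\rho_e,\bar\rho_e)\,d\theta+\int_\eps^1\E\sum_e\psi(\rho_e,r_e)\,d\theta\le\frac{2n\log K}d$.
\item[{\rm (iii)}] For $\eps<\theta\le1$, the expected number of heavy vertices of $G-M_\theta$ is at most $12\theta n\log K/(\gamma^2K)$.
\end{itemize}
\end{lemma}

Part (i) is essentially the estimate from~\cite{CDG}, while (ii) and (iii) rely on Theorem~\ref{count}. We first use the lemma to complete the proof of Theorem~\ref{cycles}.

\begin{proof}[Proof of Theorem~\ref{cycles}]
In the original digraph, $M_\theta$ splits the vertices into cycles and $N$ paths, some of which may be single vertices. Call an edge \emph{closing} if it leads from the last vertex of one of these paths to the first vertex of the same path. The closing edges form a matching in $G-M_\theta$, and adding an edge creates a cycle precisely when that edge is closing. So by (\ref{forward}), the expected number of cycles of $\sigma$ is
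$$\int_0^1\E\sum_{e\text{ closing}}\rho_e\,d\theta.$$
We split this into three contributions.

\medskip
\noindent\textbf{Case 1:} $\theta\le\eps$. By (\ref{bin}), the conditional expectation of $1/D_u$ is $(1-(1-\theta)^d)/(\theta d)$. Each row lies in at most one closing edge, so
$$\E\sum_{e\text{ closing}}\bar\rho_e\le n\min\{1,1/(\theta d)\}.$$
The integral of this over $[0,\eps]$ is $(n/d)(1+\log K)$. By (\ref{young}) with $\lambda=1$ and Lemma~\ref{compare}(ii), this case contributes $O((n/d)\log K)$.

\medskip
\noindent\textbf{Case 2:} $\theta>\eps$ and $e$ has a heavy end. By (\ref{bin}) and the Chernoff bound, the expected number of rows of $G-M_\theta$ with $D_u<\theta d/2$ is at most $\theta ne^{-\theta d/8}$. Using Lemma~\ref{compare}(iii) and $\theta d\ge K$, we see that the expected sum of $\bar\rho_e$ over the closing edges with a heavy end is at most
$$\frac2{\theta^2d}\cdot\frac{12\theta n\log K}{\gamma^2K}+ne^{-\theta d/8}\le\frac n{\theta d\sqrt K}.$$
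Apply (\ref{young}) with $e^\lambda=\sqrt K$, and then Lemma~\ref{compare}(i). This case contributes at most
$$\frac2{\log K}\Big(\frac{2n\log d}d+\int_\eps^1\frac n{\theta d}\,d\theta\Big)\le\frac{6n\log d}{d\log K}.$$

\medskip
\noindent\textbf{Case 3:} $\theta>\eps$ and neither end of $e=uv$ is heavy. Write $\Gamma=\Gamma_\theta(M_\theta)$. Corollary~\ref{lip} applies with $\delta=\theta/K\le\gamma\theta$, and so $1/x_u(\Gamma-v)\ge\theta/(1+\gamma)-\gamma\theta$. Hence
$$r_e=\frac{x_u(\Gamma-v)\,x_v(\Gamma)}d\le\frac{1+5\gamma}{\theta^2d}.$$
There are at most $N$ closing edges. So the expected sum of $r_e$ over the edges in this case is at most $(1+5\gamma)n/(\theta d)$. Apply (\ref{young}) with $\lambda=(\log d)^{-1/3}$, and then Lemma~\ref{compare}(ii). This case contributes at most
$$\frac{2n\log K}{\lambda d}+\frac{e^\lambda-1}\lambda(1+5\gamma)\frac{n\log d}d=\frac nd\Big(\log d+O\big((\log d)^{2/3}\big)\Big).$$

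\medskip
Since $\log K=(\log d)^{1/3}$, the first two cases contribute $O((n/d)(\log d)^{2/3})$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
(i) Let $b(\theta)=\E\log\pma(G-M_\theta)$. Then $b(0)=0$, and (\ref{forward}) gives $-b'(\theta)=\E\sum_e\rho_e\log(\theta\rho_e)$. The rates $\rho$ and $\bar\rho$ have the same sum at each row. So by (\ref{bin}) and Jensen's inequality,
$$\E\sum_e\psi(\rho_e,\bar\rho_e)=-b'(\theta)+\frac1\theta\,\E\sum_u\log D_u\le-b'(\theta)+n\log(1+\theta d).$$
Integrating, we find that for $0<\eta\le1$,
\begin{equation}\label{bregman}
\int_0^\eta\E\sum_e\psi(\rho_e,\bar\rho_e)\,d\theta\le\eta n(\log(\eta d)-1)-b(\eta)+\frac nd\big(\log(1+\eta d)+1\big).
\end{equation}
The van der Waerden inequality gives $b(1)\ge\log(d^nn!/n^n)\ge n(\log d-1)$. So (i) follows by taking $\eta=1$.

(ii) For $\eps\le\theta\le1$ and for matchings $M$ with $\pma(G-M)>0$, let
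$$f(\theta,M)=N\log(\theta/d)+\log\pma(G-M)-\log Z_\theta(M),$$
and put $\Delta(\theta)=\E f(\theta,M_\theta)$. We have
$$f(\theta,M+e)-f(\theta,M)=\log\frac{\rho_e}{r_e}\quad\text{and}\quad\frac{\partial f}{\partial\theta}=\frac N\theta-\sum_er_e=\sum_e(\rho_e-r_e).$$
So (\ref{forward}) gives
\begin{equation}\label{delta}
-\Delta'(\theta)=\E\sum_e\psi(\rho_e,r_e)\ge0.
\end{equation}
Since $Z_\eps(M)=\eps^{2N}$, we have $\Delta(\eps)=b(\eps)-\eps n\log K$. At the other end, apply Theorem~\ref{count} with $F=\emptyset$ and with $\eps/\sqrt{1-\eps}$ in place of $\eps$. As $\eps^2\le1/(2d)$, this yields
\begin{align*}
Z_1(\emptyset)&=\Big(\frac{1-\eps}d\Big)^n\sum_M\Big(\frac{d\eps^2}{1-\eps}\Big)^{n-|M|}\\
&\le\frac{\pma(G)}{d^n}\exp\big(-\eps n+2\eps n+O(n/d)\big).
\end{align*}
Thus $\Delta(1)\ge-\eps n-O(n/d)$, and so by (\ref{delta}),
$$\int_\eps^1\E\sum_e\psi(\rho_e,r_e)\,d\theta=\Delta(\eps)-\Delta(1)\le b(\eps)-\eps n(\log K-1)+O(n/d).$$
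Add this to (\ref{bregman}) with $\eta=\eps$. The terms $b(\eps)$ and $\eps n(\log K-1)$ cancel, leaving $(n/d)(\log K+O(1))$. This proves (ii).

(iii) Condition on $M_\theta=M$. Let $\nu$ be the distribution of the matching $M_\eps\setminus M$, and let $\mu=\mu_{\Gamma_\theta(M)}$. For a matching $M'$ of $G-M$ with $j$ edges,
\begin{align*}
\nu(M')&=\Big(1-\frac\eps\theta\Big)^j\Big(\frac\eps\theta\Big)^{N-j}\frac{\pma(G-M-M')}{\pma(G-M)},\\
\mu(M')&=\Big(\frac{\theta-\eps}d\Big)^j\frac{\eps^{2(N-j)}}{Z_\theta(M)}.
\end{align*}
Hence $\log(\nu(M')/\mu(M'))=f(\eps,M\cup M')-f(\theta,M)$ whenever $\nu(M')>0$. Averaging over $M'$ and $M$, and using (\ref{delta}) and (ii), we obtain
\begin{equation}\label{cond}
\E\,D(\nu\|\mu)=\Delta(\eps)-\Delta(\theta)\le\frac{2n\log K}d.
\end{equation}

Let $X$ be the set of heavy vertices in one of the two classes of $G-M$, and let $T$ be the number of holes of $M'$ in $X$. Under $\nu$, each vertex of $G-M$ is a hole with probability exactly $\eps/\theta$. So $\E_\nu T=\eps|X|/\theta$. On the other hand, $\E_\mu(1+\gamma)^{-T}$ is the factor by which $Z_\theta(M)$ changes if the activities in $X$ are lowered from $\eps$ to $\eps/(1+\gamma)$. Since $\partial\log Z/\partial z_a=x_a$, Lemma~\ref{basic}(iii) implies that
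$$\log\E_\mu(1+\gamma)^{-T}\le-\frac{\gamma\eps}{1+\gamma}\sum_{a\in X}x_a\le-\frac{\gamma\eps|X|}\theta.$$
Applying (\ref{gibbs}) to the function $-T\log(1+\gamma)$ now gives
$$D(\nu\|\mu)\ge\big(\gamma-\log(1+\gamma)\big)\frac{\eps|X|}\theta\ge\frac{\gamma^2\eps|X|}{3\theta}.$$
Together with (\ref{cond}), this shows that $\E|X|\le6\theta n\log K/(\gamma^2K)$. Adding the bounds for the two classes proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFK} M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel and G.~Kun, Matchings in Benjamini--Schramm convergent graph sequences, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 4197--4218.

\bibitem{Bre} L.~M.~Br\'egman, Some properties of nonnegative matrices and their permanents, \emph{Soviet Math. Dokl.} \textbf{14} (1973), 945--949.

\bibitem{CE} Y.~Chen and R.~Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, \emph{Proc. 63rd IEEE FOCS} (2022).

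\bibitem{CDG} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, Cycle-factors of regular graphs via entropy, \emph{Proc. 66th IEEE FOCS} (2025), 615--619; arXiv:2507.19417, version of 29 September 2026.

\bibitem{Csi} P.~Csikv\'ari, Matchings in vertex-transitive bipartite graphs, \emph{Israel J. Math.} \textbf{215} (2016), 99--134.

\bibitem{Ego} G.~P.~Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} \textbf{42} (1981), 299--305.

\bibitem{Fal} D.~I.~Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} \textbf{29} (1981), 931--938.

\bibitem{FK} A.~Frieze and M.~Krivelevich, On packing Hamilton cycles in $\varepsilon$-regular graphs, \emph{J. Combin. Theory Ser. B} \textbf{94} (2005), 159--172.

\bibitem{Gaj} R.~Gajjala, Counterexamples to an extremal conjecture for random cycle-factors, arXiv:2604.26101.

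\bibitem{GJ} B.~Granet and F.~Joos, Random perfect matchings in regular graphs, \emph{Random Structures Algorithms} \textbf{64} (2024), 3--14.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} \textbf{25} (1972), 190--232.

\bibitem{KKO} F.~Knox, D.~K\"uhn and D.~Osthus, Approximate Hamilton decompositions of random graphs, \emph{Random Structures Algorithms} \textbf{40} (2012), 133--149.

\bibitem{Lel} M.~Lelarge, Counting matchings in irregular bipartite graphs and random lifts, \emph{Proc. 28th ACM--SIAM SODA} (2017).

\bibitem{Rad} J.~Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} \textbf{77} (1997), 161--164.

\bibitem{Vis} N.~K.~Vishnoi, A permanent approach to the traveling salesman problem, \emph{Proc. 53rd IEEE FOCS} (2012), 76--80.

\bibitem{WJ} M.~J.~Wainwright and M.~I.~Jordan, Graphical models, exponential families, and variational inference, \emph{Found. Trends Mach. Learn.} \textbf{1} (2008), 1--305.

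\end{thebibliography}

\end{document}
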